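\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\title{Disjointness graphs of V-shapes:\\ large girth and small independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em V-shape} is a polygonal chain with two segments. For every fixed $g$, we construct $n$ V-shapes in the plane whose disjointness graph has girth at least $g$ and independence number $O(n\sqrt{\log\log n/\log n})$. This solves a problem of Pach, Tardos, and T\'oth on girth and chromatic number, and it answers both of their questions on fractional chromatic numbers.

We also show that polylogarithmic growth of the chromatic number is the most one can achieve: the disjointness graph $G$ of any $n$ V-shapes satisfies $\chi(G)=O(\omega(G)^{13}\log^8n)$. No such bound holds for chains with four segments.
\end{abstract}

\section{Introduction}

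Erd\H os~\cite{E59} discovered that a graph can look like a tree around each of its vertices and still have no large independent set. Such examples are much harder to find among graphs that come from geometry, where we are not free to choose the edges one by one. Here we find them among the disjointness graphs of the shortest polygonal chains for which they can exist.
\smallskip

For a graph $G$ on $n$ vertices, let $\alpha(G)$, $\omega(G)$, $\chi(G)$, and $\chi_f(G)$ stand for its independence number, clique number, chromatic number, and fractional chromatic number. We always have $\chi(G)\ge\chi_f(G)\ge n/\alpha(G)$. The {\em girth} of $G$ is the length of its shortest cycle. The {\em disjointness graph} of a family of sets has the members of the family as its vertices, and its edges are the disjoint pairs. A {\em $k$-chain} is a polygonal curve in the plane made up of $k$ segments.

Larman, Matou\v sek, Pach, and T\"or\H ocsik~\cite{LMPT94} proved that $\chi(G)\le\omega(G)^4$ for every disjointness graph $G$ of segments. For arbitrary curves, $\chi$ is not bounded by any function of $\omega$~\cite{PTT17}. In fact, disjointness graphs of curves can have large girth and large chromatic number~\cite{PT19}, and Suk and Tomon~\cite{ST21} found triangle-free ones with $\chi(G)=\Omega(n^{1/4})$. These last two results rely on a general representation of Hasse diagrams by curves, which does not bound the number of segments per curve.
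\smallskip

For short chains, M\"utze, Walczak, and Wiechert~\cite{MWW18} represented the shift graphs as disjointness graphs of $3$-chains. These graphs are triangle-free and have chromatic number of order $\log n$. Pach, Tardos, and T\'oth~\cite{PTT24} achieved the same with $2$-chains. They also constructed disjointness graphs of $3$-chains with arbitrarily large girth and chromatic number, and they asked whether $2$-chains suffice \cite[Problem~2]{PTT24}. Both of their constructions have bounded fractional chromatic number. They asked whether $\chi_f$ can be unbounded for triangle-free disjointness graphs of $2$-chains, or for disjointness graphs of $3$-chains with large girth \cite[Remark~D]{PTT24}.

Our main result gives a positive answer to all three questions.
\medskip

\noindent{\bf Theorem 1.} {\em For any integers $g,k\ge4$ and $n\ge k^{gk}$, there is an arrangement of $n$ polygonal $2$-chains whose disjointness graph has girth at least $g$ and independence number at most $20n/\sqrt k$.}
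\medskip

For fixed $g$, this yields $\chi(G)\ge\chi_f(G)=\Omega(\sqrt{\log n/\log\log n})$. For fixed $k$, it yields girth $\Omega(\log n)$. The latter is optimal even among abstract graphs: a graph of girth $g$ that is not $3$-colorable has a subgraph of minimum degree at least $3$, and hence at least $2^{g/2}$ vertices.

If only triangles are excluded, we can raise the fractional chromatic number to $\Omega(\log n/\log\log n)$.
\medskip

\noindent{\bf Theorem 2.} {\em For any integers $k\ge2$ and $n\ge k^{k+1}$, there is an arrangement of $n$ polygonal $2$-chains whose disjointness graph is triangle-free and has independence number at most $4n/k$.}
\medskip

Both theorems start from a family of triangle-free graphs recently introduced by Tomon~\cite{T26} in connection with boxes in ${\mathbb R}^3$. We show that these graphs are disjointness graphs of $2$-chains, and that they have induced subgraphs of large girth with no large independent set.

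In our arrangements, one segment of each chain can be extended to a half-line. Doubling these curves, as in~\cite{PTT24}, we obtain the following.
\medskip

\noindent{\bf Corollary 3.} {\em Theorems 1 and 2 also hold for $2$-way infinite $4$-chains, that is, for $4$-chains that begin and end with a half-line.}
\medskip

In view of the result of Suk and Tomon, one may hope for a polynomially large chromatic number in Theorems 1 and 2. Our next theorem rules this out.
\medskip

\noindent{\bf Theorem 4.} {\em The disjointness graph $G$ of any $n\ge2$ polygonal $2$-chains satisfies $\chi(G)=O(\omega(G)^{13}\log^8n)$.}
\medskip

Thus, for every fixed $g\ge4$, the largest chromatic number of a disjointness graph of $n$ polygonal $2$-chains with girth at least $g$ is $(\log n)^{\Theta(1)}$. We have not determined the exponent. With two more segments, the behavior is different.
\medskip

\noindent{\bf Theorem 5.} {\em For every $n$, there is an arrangement of $n$ polygonal $4$-chains whose disjointness graph is triangle-free and has independence number $O(n^{3/4})$.}
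\medskip

Section~2 contains our representation by $2$-chains, which is used in Section~3 to prove Theorems~1 and~2 and Corollary~3. Theorems~4 and~5 are proved in Sections~4 and~5. The last section collects some remarks and open problems.
\smallskip

As in~\cite{PTT24}, a $2$-chain is called a {\em V-shape}, and it is {\em long} if one of its segments is replaced by a half-line. The common endpoint of the two pieces is the {\em apex}. In a finite arrangement, the half-lines can be truncated without changing the disjointness graph. We write $[n]=\{1,\ldots,n\}$.

\section{Two permutations and an interval}

In the construction of~\cite{PTT24}, every new V-shape is flatter than the previous ones and starts far to their left, and its neighbors among them form an interval. A graph with this interval property and with no $4$-cycle has fewer than $2n$ edges, because no two of the intervals share two vertices. The same is true of its induced subgraphs, so it is $4$-colorable. We keep the geometric idea, but we also let two arbitrary permutations select the neighbors from each interval.
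\medskip

\noindent{\bf Lemma 6.} {\em Let $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ be permutations of $[n]$, and let $d_1,\ldots,d_n$ be integers with $0\le d_j<j$. There are long V-shapes $V_1,\ldots,V_n$ such that, for all $i<j$,
$$V_i\cap V_j=\emptyset\quad\Longleftrightarrow\quad u_i<u_j,\;\; v_i<v_j,\;\mbox{ and }\;i>d_j.$$}

\textbf{Proof.} Put $M=100n$, and consider the linear functions
$$h_i(x)=-v_i+M^{-2i}x,\qquad s_i(x)=u_i+M^{1-2i}x.$$
They agree at $a_i=-(u_i+v_i)M^{2i}/(M-1)$. As $2M^{2i-1}\le|a_i|\le4nM^{2i-1}$, we have $0>a_1>\cdots>a_n$. Put $b_i=3nM^{2d_i}\le3nM^{2i-2}$. Let $V_i$ consist of the graph of $h_i$ over $[a_i,\infty)$ and the graph of $s_i$ over $[a_i,b_i]$.

Fix $i<j$. The slopes of $h_i$, $h_j$, and $s_j$ are at most $M^{-2i}$. Hence, on $[a_i,b_i]$, these functions differ from $-v_i$, $-v_j$, and $u_j$, respectively, by at most $4n/M<0.1$. We also have $0<s_i(b_i)-u_i\le3n/M<0.1$. So the segment of $V_i$ starts at a height within $0.1$ of $-v_i$, and it ends at a height within $0.1$ of $u_i$. There are three cases.
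\smallskip

{\bf Case A:} $v_i>v_j$. Then $h_i(a_i)<h_j(a_i)$, and $h_i$ has the larger slope. The two half-lines cross.
\smallskip

{\bf Case B:} $v_i<v_j$ and $u_i>u_j$. Then $s_i(a_i)<s_j(a_i)$ and $s_i(0)>s_j(0)$. The two segments cross.
\smallskip

{\bf Case C:} $v_i<v_j$ and $u_i<u_j$. Both endpoints of the segment of $V_i$ lie strictly above the line $h_j$ and strictly below the line $s_j$, so this segment misses $V_j$. The half-line of $V_i$ starts above $h_j$ and is steeper, so it stays above $h_j$. It meets the segment of $V_j$ if and only if $h_i(b_j)\ge s_j(b_j)$. Here
$$h_i(b_j)=-v_i+3nM^{2(d_j-i)}\qquad\mbox{and}\qquad 0<s_j(b_j)<n+0.1.$$
The first quantity is at least $2n$ if $i\le d_j$, and it is negative if $i>d_j$. \hfill$\Box$
\medskip

Next, we describe Tomon's graphs \cite[Section~3]{T26}. The vertices of $\Gamma_{k,m}$ are the pairs $(x,i)$ with $x\in[m]^k$ and $i\in[k]$. We call $i$ the {\em level} of the vertex. Vertices of the same level are not adjacent. For $i<j$, the vertices $(x,i)$ and $(y,j)$ are adjacent if and only if
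$$x_j<y_j\qquad\mbox{and}\qquad x_t=y_t\;\mbox{ for all }t\ne j.$$

\noindent{\bf Lemma 7.} {\em Any disjoint union of finitely many induced subgraphs of $\Gamma_{k,m}$ is the disjointness graph of an arrangement of long V-shapes.}
\medskip

\textbf{Proof.} The graphs described in Lemma~6 are closed under disjoint union: list the second graph after the first, and increase all of its values $u_i,v_i,d_i$ by the number of vertices of the first. We may also discard V-shapes. So it is enough to show that $\Gamma_{k,m}$ is one of these graphs.

Consider the rooted tree whose nodes are the words of length less than $k$ over $[m]$, where the children of a word are its extensions by one letter. Place the vertex $(x,i)$ at the node $x_kx_{k-1}\cdots x_{i+1}$. Then $(x,i)$ sits at a proper descendant of the node of $(y,j)$ if and only if
\begin{equation}\label{desc}
i<j\qquad\mbox{and}\qquad x_t=y_t\;\mbox{ for all }t>j.
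\end{equation}
Traverse the tree twice in postorder, so that every node is visited after its subtrees. The first time, take the subtrees from left to right, and take the vertices sitting at each node in some fixed order. The second time, reverse both of these choices. Let $u$ and $v$ record the positions of the vertices in the two traversals. Then $(x,i)$ precedes $(y,j)$ in both traversals if and only if (\ref{desc}) holds.

Now number the vertices according to the lexicographic order of $x$, breaking ties by {\em decreasing} level. For a given $(y,j)$, the vertices $(x,i)$ with $x_t=y_t$ for all $t<j$ form an interval of this list, which contains $(y,j)$. Let the $d$-value of $(y,j)$ be the number of vertices preceding this interval.

Suppose that $(x,i)$ comes before $(y,j)$ in the list. By Lemma~6, their V-shapes are disjoint if and only if $i<j$ and $x_t=y_t$ for all $t\ne j$. In this case, the tie-breaking rule excludes $x=y$, so that $x_j<y_j$ and the two vertices are adjacent. Conversely, every edge of $\Gamma_{k,m}$ arises in this way, because its endpoint of lower level comes first in the list. \hfill$\Box$

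\section{Random points on grid lines---Proof of Theorems 1 and 2}

A {\em line of direction $j$} is a set of $m$ points of $[m]^k$ that differ only in their $j$th coordinates. We order its points by this coordinate. There are $N=m^{k-1}$ lines of each direction.

We pass to an induced subgraph of $\Gamma_{k,m}$ by keeping one random vertex for each line, and then we destroy the short cycles by the deletion method of Erd\H os~\cite{E59}. Random sampling of vertices is also used in~\cite{T26}, for other classes of geometric graphs.
\medskip

\noindent{\bf Lemma 8.} {\em Let $g,k\ge4$ and $m=k^g$. Then $\Gamma_{k,m}$ has an induced subgraph with $n_0$ vertices, for some $1\le n_0\le k^{gk}$, whose girth is at least $g$ and whose independence number is at most $10n_0/\sqrt k$.}
\medskip

\textbf{Proof.} On each line $\ell$, choose a point $p(\ell)$ uniformly and independently at random. Let $R(\ell)$ be the set of points of $\ell$ that precede $p(\ell)$. Identify a line $\ell$ of direction $i$ with the vertex $(p(\ell),i)$, and let $H$ be the subgraph of $\Gamma_{k,m}$ induced by these $kN$ vertices. Two lines $\ell$ and $\ell'$ of directions $i<j$ are adjacent in $H$ if and only if $p(\ell)\in R(\ell')$.
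\smallskip

{\em Independent sets.} Put $t=\lceil5\sqrt kN\rceil$. We claim that $\alpha(H)<t$ with probability larger than $1/2$. We may assume that $t\le kN$. Fix $t$ lines $\ell_1,\ldots,\ell_t$, listed so that their directions do not increase, and expose their random points in this order. At step $a$, call a point {\em free} if it does not belong to $R(\ell_1)\cup\cdots\cup R(\ell_{a-1})$. Let $c_a$ be the number of free points in $R(\ell_a)$. No point is counted twice, so
$$c_1+\cdots+c_t\le m^k=mN.$$

If the $t$ lines form an independent set, then $p(\ell_a)$ is free at step $a$, for every $a$. Given the earlier choices and an integer $c\ge0$, there is at most one way to choose $p(\ell_a)$ so that it is free and $c_a=c$: it must be the $(c+1)$st free point of $\ell_a$. Thus, the probability that the lines form an independent set and produce a given sequence $(c_1,\ldots,c_t)$ is at most $m^{-t}$. There are at most $\binom{mN+t}{t}$ such sequences, and $t\le mN$. Summing over all choices of the lines, we get
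$$\Pr[\alpha(H)\ge t]\le\binom{kN}{t}\binom{2mN}{t}m^{-t}\le\left(\frac{2e^2kN^2}{t^2}\right)^t\le\left(\frac{2e^2}{25}\right)^t<\frac12.$$

{\em Short cycles.} Write a cycle of length $r$ as $\ell_1\ell_2\cdots\ell_r$, where $\ell_r$ has the smallest direction. Fix the directions $i_1,\ldots,i_r$ of its lines. This can be done in at most $k^r$ ways, and consecutive directions are distinct. Let $P_a$ be the number of paths $\ell_1\cdots\ell_a$ in $H$ with directions $i_1,\ldots,i_a$. Clearly, $P_1=N$.

Whether given distinct lines $\ell_1,\ldots,\ell_a$ form a path depends only on their own random points. Condition on these points, and consider the extensions of the path by a new line. If $i_{a+1}>i_a$, the new line must pass through $p(\ell_a)$, so there is at most one extension. If $i_{a+1}<i_a$, the new line must be one of the $m$ lines of direction $i_{a+1}$ that meet $\ell_a$, and its random point must be the meeting point. For each candidate, this has probability $1/m$. In both cases, ${\mathbb E}P_{a+1}\le{\mathbb E}P_a$. Hence, ${\mathbb E}P_{r-1}\le N$.

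To close the cycle, $p(\ell_r)$ must lie on both $\ell_1$ and $\ell_{r-1}$. These two lines have at most one common point. This leaves at most one candidate for $\ell_r$, which succeeds with probability at most $1/m$. Therefore, the expected number of cycles shorter than $g$ is at most
$$\sum_{r=3}^{g-1}\frac{k^rN}{m}\le\frac{k^gN}{m}=N.$$
By Markov's inequality, with probability at least $1/2$ there are at most $2N$ of them.
\smallskip

Fix an outcome for which both estimates hold, and delete a vertex from each cycle shorter than $g$. The number $n_0$ of remaining vertices satisfies $kN/2\le n_0\le kN\le k^{gk}$. The independence number is less than $5\sqrt kN\le10n_0/\sqrt k$. \hfill$\Box$
\medskip

\textbf{Proof of Theorem 1.} Take $\lceil n/n_0\rceil\le2n/n_0$ disjoint copies of the graph in Lemma~8, and delete vertices until exactly $n$ remain. The resulting graph has girth at least $g$ and independence number at most $20n/\sqrt k$. By Lemma~7, it is a disjointness graph of long V-shapes. \hfill$\Box$
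\medskip

\textbf{Proof of Theorem 2.} Tomon~\cite{T26} showed that $\Gamma_{k,m}$ is triangle-free and has only small independent sets. For completeness, we verify what we need. A triangle $(x,i),(y,j),(z,l)$ with $i<j<l$ would give $x_j<y_j=z_j=x_j$, which is impossible.

Let $S$ be an independent set, and let $(x,j)\in S$. If $(x,i)\in S$ for some $i<j$, then $S$ has no vertex $(y,j)$ such that $y$ comes after $x$ on a line of direction $j$. So either $(x,j)$ has the lowest level among the members of $S$ at the point $x$, or it is the last member of $S$ of level $j$ on its line of direction $j$. This gives $|S|\le m^k+km^{k-1}$.

For $m=k$, the graph has $n_0=k^{k+1}$ vertices and independence number at most $2n_0/k$. Take disjoint copies and apply Lemma~7, as above. \hfill$\Box$
\medskip

\textbf{Proof of Corollary 3.} In Lemma~6, the half-lines have distinct slopes, so disjoint V-shapes are at a positive distance from each other. Continue each V-shape from the free end of its segment back to a point slightly above its apex, and from there along a half-line parallel to the original one. If these points are close enough to the apexes, the disjointness graph does not change. \hfill$\Box$

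\section{Nested triangles---Proof of Theorem 4}

Put $\omega=\omega(G)$ and $\Lambda=\lfloor\log_2n\rfloor+1$. We use two standard facts throughout. The chromatic number of a union of graphs on the same vertex set is at most the product of their chromatic numbers. An acyclic directed graph whose directed paths have at most $r$ vertices is $r$-colorable.

The logarithmic factors come from the following divide-and-conquer lemma. Tomon~\cite{T21} used the same device to color semilinear graphs.
\medskip

\noindent{\bf Lemma 9.} {\em Let $H$ be a graph with at most $n$ vertices. Each of the following conditions implies that $\chi(H)\le r\Lambda$.
\smallskip

\emph{(i)} Nonempty intervals can be assigned to the vertices so that the intervals of adjacent vertices intersect and, for every real $t$, the vertices whose intervals contain $t$ induce an $r$-colorable subgraph.
\smallskip

\emph{(ii)} There are an acyclic orientation of $H$ and real functions $f,F$ on the vertices with $f(V')\le F(V)\le F(V')$ for every edge $V\to V'$. Moreover, every directed path with $r$ vertices contains a vertex $U$ and a later vertex $W$ with $f(W)>F(U)$.}
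\medskip

\textbf{Proof.} (i) Pick a point in each interval, and let $t$ be a median of these points. Use $r$ colors for the intervals containing $t$. At most $n/2$ intervals lie to the left of $t$, at most $n/2$ lie to its right, and no edge joins these two groups. By induction, they can be colored with a common set of $r(\Lambda-1)$ further colors.

(ii) Assign to $V$ the interval $[\min(f(V),F(V)),F(V)]$. For an edge $V\to V'$, both intervals contain $F(V)$. Suppose that all intervals along a directed path contain $t$, and that $U$ precedes $W$ on this path. Since $W$ has an incoming edge, we have $f(W)\le F(W)$, and so $f(W)\le t\le F(U)$. Hence, the path has fewer than $r$ vertices, and (i) applies. \hfill$\Box$
\medskip

\noindent{\bf Step 1: Discarding most types of edges.} After a rotation, no segment is vertical. A V-shape is then either $x$-monotone, or its segments leave the apex on the same side with different slopes. In the latter case, there are four types, depending on the side and on which segment has the longer projection to the $x$-axis. We use separate colors for these five families.

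Thus, after suitable reflections, we may assume that either all V-shapes are $x$-monotone, or all of them have the following form. A V-shape $V$ consists of a {\em lower arm}, the graph of a linear function $h$ over $[a,c]$, and an {\em upper arm}, the graph of a linear function $s$ over $[a,b]$. Here $a<b\le c$ and $h(a)=s(a)$, and the slopes $\eta$ of $h$ and $\sigma$ of $s$ satisfy $\eta<\sigma$. The parameters of other V-shapes are marked with primes or subscripts.

Call a class of oriented edges of $G$ {\em tame} if it is acyclic and the V-shapes along each of its directed paths are pairwise disjoint. A tame class forms an $\omega$-colorable graph. We say that a set is {\em under} another if, on every vertical line meeting both, all points of the first are lower than all points of the second.
\smallskip

First, consider the edges in which one V-shape is under the other. We treat them as in~\cite{LMPT94}. Orient each such edge from the lower V-shape to the upper one, or arbitrarily if their projections to the $x$-axis are disjoint. Divide these edges into four classes by comparing the left endpoints and the right endpoints of the two projections. Along a directed path within one class, both endpoints change monotonically. So a vertical line meeting the first and the last V-shape meets all of them, in increasing order of height. Hence, all four classes are tame. This settles the $x$-monotone case.
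\smallskip

Let $VV'$ be any other edge, with $a'\le a$. Over their common projection, each arm of $V$ stays on one side of each arm of $V'$, and this side is determined by the apex of $V$. Since neither V-shape is under the other, we must have $a'<a\le b'$ and $h'(a)<h(a)<s'(a)$. Therefore, the lower arm of $V'$ is under $V$, and $V$ is under the upper arm of $V'$. Orient this edge as $V\to V'$. The orientation is acyclic, because $a$ decreases. There are four possibilities:
\begin{center}
\begin{tabular}{ll}
(a) $b'\le b$; & (c) $b<b'\le c$ and $\eta\le\eta'$;\\
(b) $c<b'$; & (d) $b<b'\le c$ and $\eta>\eta'$.
\end{tabular}
\end{center}
Split each of (a), (b), and (c) into two classes, according to whether $c\le c'$. Let $V_1\to\cdots\to V_j$ be a directed path within one of these six classes, or within (d).

The lower arm of $V_j$ is under $V_1$. Indeed, in cases (a)--(c), the values $c_i$ are monotone, so a vertical line meeting both $V_1$ and $V_j$ meets all the lower arms, in decreasing order of height. In case (d), the slopes decrease, so $h_1>h_2>\cdots>h_j$ on the whole half-line $[a_1,\infty)$.

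In cases (a) and (b), a vertical line meeting $V_1$ and the upper arm of $V_j$ meets the upper arms of all of $V_2,\ldots,V_j$. Hence, $V_1$ is under the upper arm of $V_j$, and the two V-shapes are disjoint.

In cases (c) and (d), the intervals $[a_i,b_i]$ are nested, so $s_1<s_j$ on $[a_1,b_1]$. The only possible intersection is then between the lower arm of $V_1$ and the upper arm of $V_j$. As $h_1(a_1)<s_j(a_1)$, such an intersection implies that
\begin{equation}\label{hook}
h_1(b_j)\ge s_j(b_j),
\end{equation}
and that $\eta_1>\sigma_j>\eta_j$. The latter is impossible in case (c).

We have found ten tame classes. Thus, it remains to prove that the directed graph $D$ formed by the edges of type (d) satisfies $\chi(D)=O(\omega^3\Lambda^8)$.
\medskip

\noindent{\bf Step 2: A common point.} Associate with $V$ the open triangle
$$T(V)=\{(x,y):a<x<b,\;h(x)<y<s(x)\}.$$
By Step~1, we have $T(V)\subset T(V')$ for every edge $V\to V'$ of $D$. Apply Lemma~9(i) to the intervals $(a,b)$, and then to the intersections of the triangles with a vertical line. At the cost of a factor $\Lambda^2$, we may assume that all triangles contain a common point, which we take to be the origin. Our task is now to color $D$ with $O(\omega^3\Lambda^6)$ colors.

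For each V-shape, put
$$L=-a,\qquad v=-h(0),\qquad \mu=s(b)/b.$$
The numbers $b$, $L$, and $v$ are positive. Since $s(0)>0$, we have $\mu>\sigma$ and $(\sigma-\eta)L=s(0)-h(0)>v$. Thus,
\begin{equation}\label{own}
\mu-\eta>v/L>0.
\end{equation}
If $U$ precedes $W$ on a directed path, then
\begin{equation}\label{mono}
b_U<b_W,\qquad L_U<L_W,\qquad 0<(\eta_U-\eta_W)L_U<v_W-v_U,
\end{equation}
where the last inequality is a restatement of $h_W(a_U)<h_U(a_U)$. For an edge $V\to V'$, we have $b'\le c$, and so $h(b')<s'(b')$. In other words,
\begin{equation}\label{edge}
(\eta-\mu')b'<v.
\end{equation}
On the other hand, if $U$ precedes $W$ on a directed path and they intersect, then (\ref{hook}) gives $(\eta_U-\mu_W)b_W\ge v_U$. In particular, $\eta_U>\mu_W$.

Put $r=2\omega+2$. Among any $\omega+1$ V-shapes, two intersect. Hence, every directed path with $r$ vertices contains $U,X,Y,W$, in this order, such that $U$ meets $X$ and $Y$ meets $W$. Using (\ref{own}) and (\ref{mono}), we obtain
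\begin{equation}\label{chain}
\eta_U>\mu_X>\eta_X>\eta_Y>\mu_W,
\end{equation}
and therefore
\begin{equation}\label{far}
(\eta_U-\mu_W)b_W>(\eta_U-\mu_X)b_X+(\eta_Y-\mu_W)b_W\ge v_U+v_Y>2v_U.
\end{equation}
All of these inequalities remain valid if we subtract the same constant from every $\eta$ and every $\mu$.
\medskip

\noindent{\bf Step 3: The coloring.} We split the edges $V\to V'$ of $D$ into two graphs and color them separately.
\smallskip

{\bf Case A:} {\em The edges with $b'\ge L$.}

By (\ref{edge}) and (\ref{own}), we have $\eta-\mu'<v/L<\mu-\eta$, that is, $2\eta-\mu<\mu'$. Also, $2\eta'-\mu'<\eta'<\eta<\mu$. So the intervals $[2\eta-\mu,\mu]$ of adjacent vertices intersect. By Lemma~9(i), at the cost of a factor $\Lambda$, we may assume that they all have a common point. Subtracting a constant, we may assume that this point is $0$. Then $\mu\ge0$ and $\mu\ge2\eta$ for every vertex.

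Among the vertices with $\eta\le0$, the inequality $\eta_U>\mu_W$ never holds. So the edges between them form a tame class, and $\omega$ colors suffice for these vertices. For the vertices with $\eta>0$, we split the edges once more.

To the edges with $\eta\le2\mu'$, apply Lemma~9(ii) with $f=-2\mu$ and $F=-\eta$. Its condition on paths follows from (\ref{chain}), because $\eta_U>\mu_X\ge2\eta_X>2\mu_W$.

The edges with $\eta>2\mu'$ satisfy $\eta b'<2v$, by (\ref{edge}). Apply Lemma~9(ii) with $f=b$ and $F=2v/\eta$. Here $F$ increases along the edges, by (\ref{mono}). The condition on paths follows from (\ref{far}), because $\mu_W\ge0$.

Altogether, we use at most $\Lambda(\omega+r^2\Lambda^2)$ colors in this case.
\smallskip

{\bf Case B:} {\em The edges with $b'<L$.}

Every such edge satisfies $b<b'<L<L'$. Ignoring isolated vertices, we see that the intervals $[b,L]$ are nonempty and that the intervals of adjacent vertices intersect. At the cost of a factor $\Lambda$, we may assume that they all contain the same number $\lambda>0$.

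Now (\ref{mono}) gives $0<\eta-\eta'<v'/\lambda$ for every edge. Hence, the intervals $[\eta,\eta+v/\lambda]$ of adjacent vertices intersect. At the cost of another factor $\Lambda$, and after subtracting a constant, we may assume that they all contain $0$. That is, $0\le-\eta\le v/\lambda$ for every vertex. Since $b'\le\lambda$, it follows from (\ref{edge}) that
$$-\mu'b'<v-\eta b'\le2v.$$
Apply Lemma~9(ii) with $f=-\mu b$ and $F=2v$. The condition on paths follows from (\ref{far}), because $\eta_U\le0$. So $r\Lambda^3$ colors suffice in this case.
\smallskip

The product of the two colorings uses $O(\omega^3\Lambda^6)$ colors, as required. This completes the proof of Theorem~4. \hfill$\Box$

\section{Point-line incidences---Proof of Theorem 5}

We use the graph of Suk and Tomon~\cite{ST21}; only its representation by $4$-chains is new. Let $m=\lceil n^{1/4}\rceil$. Consider the $2m^3$ points of $[m]\times[2m^2]$ and the $m^3$ lines with slope in $[m]$ and intercept in $[m^2]$. The vertices of the graph are the $m^4$ incidences $(p,\ell)$ between them. Join $(p,\ell)$ to $(p',\ell')$ if $p'\in\ell$, the point $p'$ is to the right of $p$, and $\ell'$ is steeper than $\ell$.

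In a triangle, the lines of the two leftmost vertices would be distinct and would share two points. So there is no triangle. In an independent set, every incidence $(p',\ell)$ is either the leftmost one on $\ell$ or the steepest one at $p'$. Otherwise, the set would contain two adjacent vertices $(p,\ell)$ and $(p',\ell')$. Hence, the independence number is at most $3m^3$.
\smallskip

Put $\varepsilon=1/(4m)$. Let $(p,\ell)$ be an incidence, where $p=(x,y)$ and $\ell$ has slope $t$. Consider the right triangle
$$\Delta=\{(X,Y):X\le x,\;\;Y\le y+\varepsilon x,\;\;X+Y\ge-x-y\}.$$
Its right angle is at $o=(x,y+\varepsilon x)$. Remove from its boundary the open vertical segment between $(x,y-1/2)$ and $o$, which we call the {\em gap}. Attach at $o$ a {\em tail}, a half-line of slope $t-\varepsilon^2x$ pointing to the right. The result is a $4$-chain $C$.

Let $C'$ be the chain of another incidence $(p',\ell')$, and assume that $x\le x'$. If $x=x'$, both chains contain $(x,0)$. If $x<x'$ and $y>y'$, the horizontal side of $C'$ crosses the vertical side of $C$. In these cases, the incidences are not adjacent.

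Suppose that $x<x'$ and $y\le y'$. Then $\Delta$ lies in the interior of $\Delta'$, so only the tail of $C$ can meet $C'$. Let $z$ be the height of $\ell$ at $X=x'$, which is a positive integer. The height of the tail there is
$$z+\varepsilon x-\varepsilon^2x(x'-x)\in(z-1/4,\;z+\varepsilon x').$$
If $z>y'$, the tail crosses the horizontal side of $C'$. If $z<y'$, it crosses the vertical side of $C'$. If $z=y'$, that is, if $p'\in\ell$, then the tail leaves $\Delta'$ through the gap, below $o'$. In this case, it avoids the tail of $C'$ if and only if $t-\varepsilon^2x\le t'-\varepsilon^2x'$, which is equivalent to $t<t'$.

Thus, two chains are disjoint if and only if their incidences are adjacent. Truncating the tails and keeping any $n$ of the chains, we obtain Theorem~5. \hfill$\Box$

\section{Concluding remarks}

{\bf A.} Our bounds for V-shapes do not match. In the triangle-free case, the largest chromatic number is between $\Omega(\log n)$, by~\cite{PTT24}, and $O(\log^8n)$. For any fixed larger girth, our lower bound is $(\log n)^{1/2-o(1)}$.

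The graphs described in Lemma~6 satisfy $\chi=O(\omega\log n)$. To see this, apply Lemma~9(i) to the intervals $(d_j,j]$, and note that the vertices whose intervals share a point induce a comparability graph. So Theorem~2 is within a factor $O(\log\log n)$ of the best that this representation can give.
\medskip

{\bf B.} The chromatic number of a triangle-free disjointness graph of $k$-chains is bounded for $k=1$. It is unbounded but at most polylogarithmic for $k=2$, and it can be polynomial for $k\ge4$. One case is left.
\medskip

\noindent{\bf Problem 10.} {\em Is the chromatic number of every triangle-free disjointness graph of $n$ polygonal $3$-chains at most $(\log n)^{O(1)}$?}
\medskip

{\bf C.} Two of the V-shapes in Lemma~6 may cross four times, while any two chains in the constructions of~\cite{PTT24} meet at most twice. We do not know whether Theorem~1 holds under this restriction. Nor have we settled the conjecture of Pach, Tardos, and T\'oth that $\chi$ is bounded by a function of $\omega$ for V-shapes that pairwise cross at most once.
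\medskip

{\bf D.} Tomon~\cite{T26} proved that $\Gamma_{k,m}$ is an intersection graph of axis-parallel boxes in ${\mathbb R}^3$. Hence, by Lemma~8, the statement of Theorem~1 also holds for intersection graphs of such boxes. This strengthens the theorem of Davies~\cite{D21} that these graphs can have arbitrarily large girth and chromatic number.

\end{document}
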